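# Tail Risk in Online Bipartite Matching and the Suboptimality of Ranking

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a bipartite graph with a perfect matching of size $n$, the online algorithm Ranking matches at least $(1-1/e)n$ pairs in expectation. We determine the smallest possible risk of falling short of this value. For every fixed $x$, the least worst-case probability of falling short by $x\sqrt{(3-e)n}/e$ tends to the Gaussian tail $\Phi(-x)$, and Ranking attains it for all $x$ at once. We also find the sharp exponent for all larger shortfalls of size $o(n)$.

In 1990, Karp, Vazirani and Vazirani conjectured that Ranking is *exactly* optimal in expectation, with the upper triangular graph as its worst case. We disprove both parts. The worst-case expectation of Ranking is $(1-1/e)n+o(1)$, whereas on the upper triangular graph it is $(1-1/e)n+1-2/e+o(1)$. Moreover, a new algorithm matches at least $(1-1/e)n+\Omega(1)$ pairs in expectation on every instance.

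## 1 Introduction

An online algorithm is run once, so the distribution of its outcome matters as well as the mean. Dinitz, Im, Lavastida, Moseley and Vassilvitskii [DILMV24] showed that bounding the probability of a bad outcome changes the optimal ski-rental algorithm completely. They asked whether the optimal algorithms under such bounds can be characterized for other problems, starting with online matching, and whether they differ from the classical ones.

In online bipartite matching, $n$ offline vertices are known in advance and $n$ online vertices arrive one at a time. Each arrival reveals its neighbors and may be matched, irrevocably, to a free one. Let $\mathcal G_n$ be the set of instances that have a perfect matching, and let $K$ be the size of the matching found. The algorithm *Ranking* of Karp, Vazirani and Vazirani [KVV90] orders the offline vertices at random and gives each arrival its first free neighbor. It guarantees $\mathbb EK\ge\mu n$, where $\mu=1-1/e$, and the constant $\mu$ is optimal.

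Here a $(\gamma,\delta)$-tail constraint requires $\Pr[K<\gamma n]\le\delta$ on every instance. Which constraints can be met, and by which algorithm?

There is a natural guess. In the upper triangular graph $U_n$, the $i$th arrival is adjacent to the offline vertices $i,\dots,n$. If the offline vertices are relabeled at random, no algorithm does better on $U_n$ than Ranking. So if $U_n$ were the worst case for Ranking, then Ranking would be exactly optimal. For the expectation, this was conjectured in [KVV90]. Feige [Fei19] recorded the conjecture as open and showed that Ranking has $\mathbb EK=\mu n+1-2/e+O(1/n!)$ on $U_n$.

### 1.1 Our Contribution

The guess is right at the scale of the fluctuations of $K$, and wrong as an exact statement. Put
$$\sigma^2=(3-e)/e^2\approx0.0381 .$$
Let $p_n(x)=\max_{G\in\mathcal G_n}\Pr[K\le\mu n-x\sigma\sqrt n]$ for Ranking. Let $p_n^*(x)$ be the infimum of the same quantity over all randomized online algorithms. Write $\Phi$ for the standard normal distribution function.

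**Theorem 1 (optimal tail).** *For every fixed real $x$, both $p_n(x)$ and $p^*_n(x)$ tend to $\Phi(-x)$. If $x\to\infty$ and $x=o(\sqrt n)$, both equal $\exp(-(1+o(1))x^2/2)$.*

Thus for fixed $\delta\in(0,1)$, the best feasible tail constraint has
$$\gamma=1-\frac1e-\frac{\sigma\,\Phi^{-1}(1-\delta)+o(1)}{\sqrt n}.$$
In contrast to ski rental, the classical algorithm achieves this for every $\delta$. The previous bound, due to Mihail and Tröbst [MT21], was $\Pr[K<(\mu-\alpha)n]\le e^{-2\alpha^2n}$. For $n^{-1/2}\ll\alpha\ll1$, Theorem 1 replaces the constant $2$ by $1/(2\sigma^2)\approx13.11$, which no algorithm can improve.

**Theorem 2 (worst case of Ranking).** *For Ranking, $\min_{G\in\mathcal G_n}\mathbb EK=\mu n+o(1)$. In particular, for all large $n$, the graph $U_n$ is not its worst case.*

**Theorem 3 (a better algorithm).** *There are a constant $c_0>0$ and an explicit online algorithm with $\mathbb EK\ge\mu n+c_0$ for every $n$ and every $G\in\mathcal G_n$. Hence, for all large $n$, Ranking does not have the best worst-case expectation.*

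By Feige's bound, an additive constant is the largest gain possible. We do not determine the best $c_0$, or the optimal exponent for shortfalls of size $\Theta(n)$.

#### 1.1.1 Technical Overview

All three proofs study the slack $R\ge0$ in the primal-dual analysis of Ranking, which satisfies $\mathbb EK=\mu n+\mathbb ER$.

**Small slack forces rigidity.** Only instances with $\mathbb ER=o(n)$ matter for the tail. On these, the rank that an arrival receives is nearly determined by the ranks that earlier arrivals received. The vector of received ranks therefore has low entropy, and concentration then forces it to be nearly deterministic. This reduces $K$ to a sum of independent variables whose variance is $(\sigma^2+o(1))n$ on every such instance.

**The slack can vanish.** Deleting an offline vertex starts a cascade of rematchings. On $U_n$, the slack comes from cascades that hit the deleted vertex's own partner in the perfect matching. We build instances that steer almost every cascade away from that partner.

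**Slack can be guaranteed.** Our algorithm begins by rounding the fractional Balance algorithm and switches to Ranking once it has gained a constant. The rounding creates correlations, and we show that they cost much less than the gain.

### 1.2 Related Work

**Online matching.** The analysis of Ranking was corrected and simplified in [GM08, BM08, DJK13], and Section 2 restates tools from these papers. Its behavior on $U_n$ is studied in [KVV90, Fei19, MMMP26]. The underlying Markov chain is a version of the cannibal urn, whose normal limit and generating function are known [Pit87, HKP07]. The new content of Theorem 1 is the bound for all other graphs. Balance is due to Kalyanasundaram and Pruhs [KP00]. Our rounding by weighted sampling resembles multiway online correlated selection [GHH+21]; see also [BNW23].

**Tail risk in online algorithms.** Work following [DILMV24] treats conditional value-at-risk [CSLW24], two-slope ski rental [CD25], and online bidding, line search and TCP acknowledgment [BBST26, KKLL26]. For matching, [MT21] applied the bounded differences inequality to Ranking. We also borrow the link between entropy and concentration from Marton [Mar86], and the use of a differential inequality for the moment generating function from Chatterjee [Cha07].

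## 2 Preliminaries

The online vertices are $u_1,\dots,u_n$ in order of arrival. For the analysis, name the offline vertices $v_1,\dots,v_n$ so that every $u_jv_j$ is an edge. Ranking draws independent uniform *ranks* $y_j\in(0,1)$ and gives each arrival its free neighbor of smallest rank.

Let $T_i$ and $T_i+\kappa_i$ be the smallest and second smallest ranks among the free neighbors of $u_i$ when it arrives. Missing values count as $1$. The neighbor with the second smallest rank is the *runner-up* of $u_i$. A superscript $-j$ refers to the run with $v_j$ deleted.

**Observation 4** [KVV90]. *The same matching results if each $v_j$ appears at time $y_j$ and takes its earliest unmatched online neighbor.*

Indeed, both processes match the vertex of smallest rank to its earliest neighbor. Remove this pair and use induction.

**A Useful Lemma.** The following holds in any bipartite graph, for any distinct ranks.

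**Lemma 5.**

(a) *We have $T_i\le T_i^{-j}$ for all $i$. The indices with strict inequality form the* cascade *$i_1<i_2<\cdots$ of $v_j$, in which $u_{i_1}$ is matched to $v_j$ and $u_{i_{r+1}}$ is matched to the runner-up of $u_{i_r}$. On the cascade, $T_i^{-j}=T_i+\kappa_i$. The intervals $[T_i,T_i^{-j})$ are pairwise disjoint.*

(b) *The vertex $v_j$ is matched to its first neighbor $u_i$ with $y_j<T_i^{-j}$. So it is matched exactly when $y_j<\theta_j:=\max_{u_i\sim v_j}T_i^{-j}$.*

*Proof.* By induction, the free set of the full run is that of the other run plus at most one extra vertex, initially $v_j$. An arrival that does not take the extra vertex acts identically in both runs. An arrival that takes it takes its runner-up in the other run, and the runner-up, if there is one, becomes the extra vertex. This gives (a), since $T_{i_r}^{-j}=T_{i_{r+1}}$. Part (b) holds because the runs agree until $v_j$ is taken. ∎

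By (a), changing one rank changes $K$ by at most $1$. It changes the set $S_y=\{i:T_i\le y\}$ in at most two elements, and the vector $(T_i)$ by at most $2$ in $\ell_1$. We use McDiarmid's inequality [McD89]: if each of $n$ independent variables can change $f$ by at most $c$, then $f$ deviates from its mean by $s$ or more in a given direction with probability at most $\exp(-2s^2/(c^2n))$.

**The slack.** Following [DJK13], let $g(y)=e^{y-1}$, and split a matched edge of rank $y$ into $g(y)$ for its offline end and $1-g(y)$ for its online end. With $\varphi(y,t)=g(y)\mathbf 1\{y<t\}-g(t)+g(0)$, this gives
$$K=\mu n+\sum_j\varphi(y_j,\theta_j)+R,\qquad R=\sum_j\bigl(g(\theta_j)-g(T_j)\bigr).\tag{1}$$
Since $\theta_j$ does not depend on $y_j$, the term $\varphi(y_j,\theta_j)$ has mean zero given the other ranks. Also $\theta_j\ge T_j^{-j}\ge T_j$. Therefore
$$\mathbb EK=\mu n+\mathbb ER,\qquad 0\le R\le\sum_j(\theta_j-T_j)\le eR.\tag{2}$$

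## 3 Characterizing the Optimal Tail

Call an instance *triangular* if it has no edge $u_iv_j$ with $i>j$. As in [KVV90], deleting all such edges cannot increase $K$, whatever the ranks. The deletion amounts to withdrawing $v_j$ after step $j$, and by induction the available vertices of the new run are always free in the old run. So it suffices to study triangular instances.

### 3.1 Nearly Tight Instances Are Rigid

Let $P_j=\max\{T_i:i<j,\ u_i\sim v_j\}$, with $\max\emptyset=0$.

**Lemma 6.** *If the instance is triangular and $\mathbb ER\le\eta n$ with $\eta\le1$, then $\sum_j\mathbb E|T_j-P_j|=O(\eta^{1/4}n)$.*

*Proof.* Let $\rho_j=\mathbb E(\theta_j-T_j)$, so that $\sum_j\rho_j\le e\eta n$. By triangularity, $\theta_j=\max(P_j^{-j},T_j^{-j})$.

*Step 1: $\mathbb E(T_j^{-j}-P_j^{-j})^2\le2\rho_j$.* Fix all ranks but $y_j$. If $P_j^{-j}\ge T_j^{-j}$, their difference is at most $\theta_j-T_j$, and so is its square. Otherwise, for $y_j\in(P_j^{-j},T_j^{-j})$ the vertex $v_j$ is matched to $u_j$, and $\theta_j-T_j=T_j^{-j}-y_j$. Integrate over $y_j$.

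*Step 2: $\mathbb E\kappa_j\le\rho_j+2\sqrt{2\rho_j}$.* Deleting $v_j$ only shrinks the free set, so $\kappa_j\le(\theta_j-T_j)+\kappa_j^{-j}$. In the run without $v_j$, fix all ranks but one, say $y_w$. By Lemma 5(b), $u_j$ takes $v_w$ exactly when $y_w$ lies in an interval $(\alpha,\beta)$. On this interval $P_j^{-j}$ is constant, $T_j^{-j}=y_w$, and $\kappa_j^{-j}=\beta-y_w$. For every constant $c$,
$$\int_\alpha^\beta(\beta-y)\,dy\le2\int_\alpha^\beta|y-c|\,dy .$$
Summing over $w$ gives $\mathbb E\kappa_j^{-j}\le2\,\mathbb E|T_j^{-j}-P_j^{-j}|$. Now apply Step 1.

*Step 3: comparing $P_j$ with $P_j^{-j}$.* Let $d_j$ be the difference between the two largest values of $T_i^{-j}$ over neighbors $u_i$ of $v_j$ with $i<j$, counting missing values as $0$. The disjointness in Lemma 5(a) gives $0\le P_j^{-j}-P_j\le d_j$. If $y_j\in(P_j^{-j}-d_j,P_j^{-j})$, then $v_j$ is matched to the $u_i$ with the largest value, and $\kappa_i=P_j^{-j}-y_j$. Distinct $v_j$ are matched to distinct $u_i$, so
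$$\tfrac12\sum_j\mathbb Ed_j^2\le\sum_i\mathbb E\kappa_i=O(\eta^{1/2}n).$$

Finally, $|T_j-P_j|\le(\theta_j-T_j)+|T_j^{-j}-P_j^{-j}|+d_j$. Sum over $j$ and use Cauchy–Schwarz. ∎

**Lemma 7.** *Under the same assumptions there are constants $t_j\in[0,1]$ with $\sum_j\mathbb E|T_j-t_j|=O(\eta^{1/16}n)$.*

*Proof.* Fix $y\in(0,1)$. Let $V_y$ be the set of $j$ for which exactly one of $T_j,P_j$ is at most $y$. The set $S_y\cap\{1,\dots,j-1\}$ determines whether $P_j\le y$. Hence $V_y$ determines $S_y$, one index at a time. The binary entropy of $p$ is at most $2\sqrt p$ nats, so the entropy of $S_y$ satisfies
$$H(S_y)\le H(V_y)\le2\sqrt{n\,\mathbb E|V_y|}.$$

For a fixed set $A$, McDiarmid's inequality applied to $|S_y\triangle A|$ gives
$$\Pr[S_y=A]\le\exp\bigl(-(\mathbb E|S_y\triangle A|)^2/(2n)\bigr).$$
Let primes denote an independent run. Taking logarithms and averaging over $A=S_y'$ yields
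$$\mathbb E|S_y\triangle S_y'|\le\sqrt{2nH(S_y)}\le2n\,(\mathbb E|V_y|/n)^{1/4}.$$
Now $\int_0^1|V_y|\,dy=\sum_j|T_j-P_j|$ and $\int_0^1|S_y\triangle S'_y|\,dy=\sum_j|T_j-T_j'|$. By Jensen's inequality and Lemma 6, $\sum_j\mathbb E|T_j-T_j'|=O(\eta^{1/16}n)$. Let $(t_j)$ be a suitable value of $(T_j')$. ∎

### 3.2 Reduction to an Independent Sum

**Lemma 8.** *For every $\omega\in(0,\frac12)$ there is $\eta>0$ such that the following holds for large $n$. On a triangular instance with $\mathbb ER\le\eta n$ we can write $K=\mu n+Z+Y$, where:*

- *$Z$ is a sum of $n$ independent centered variables bounded by $1$, and $\operatorname{Var}Z=(\sigma^2+O(\omega))n$;*
- *$\Pr[Y\le-s]\le2\exp(-s^2/(16\omega n))$ for $0\le s\le\omega^3n$.*

*Proof.* Choose $\eta\le\omega$ so that $D=\sum_j|T_j-t_j|$ has mean at most $\omega n$ in Lemma 7. By (2), $\sum_j|\theta_j-t_j|\le eR+D$. Let $Z=\sum_j\varphi(y_j,t_j)$.

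*The variance.* The variance of $\varphi(y,t)$ is $v(t)=e^{-2}(2e^t-\frac12e^{2t}-\frac32)$. Let $f(t)=e^{t-2}(2t+e-2-e^t)$. Then $f'-f=v'$ and $f(0)=-\sigma^2$, so
$$v(t)-\sigma^2=f(t)-\int_0^tf .$$
Since $f(1)=0$, summing over matched edges from both sides gives $\sum_jf(T_j)=\sum_jf(y_j)\mathbf 1\{y_j<\theta_j\}$. Hence $\sum_j\mathbb E\bigl[f(T_j)-\int_0^{\theta_j}f\bigr]=0$. Replacing $T_j$ and $\theta_j$ by $t_j$ changes this sum by $O(\omega n)$, which proves the first claim.

*The remainder.* By (1), $Y=R+\sum_jX_j$, where $X_j=\varphi(y_j,\theta_j)-\varphi(y_j,t_j)$. Let $0\le\lambda\le\omega^2/8$, and fix all ranks but $y_j$. Then $X_j$ has mean $0$ and mean absolute value at most $2|\theta_j-t_j|$. The variable $Y=K-\mu n-Z$ varies by at most $2$, so $e^{-\lambda Y}$ varies by at most $e^{2\lambda}-1\le4\lambda$ times its minimum. Thus
$$\mathbb E[-X_je^{-\lambda Y}]\le4\lambda\,\mathbb E\bigl[|\theta_j-t_j|e^{-\lambda Y}\bigr].$$
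For $M(\lambda)=\mathbb Ee^{-\lambda Y}$ we obtain, using $4e\lambda\le1$,
$$M'(\lambda)\le\mathbb E\bigl[(4\lambda(eR+D)-R)e^{-\lambda Y}\bigr]\le4\lambda\,\mathbb E[De^{-\lambda Y}].$$
McDiarmid's inequality gives $\Pr[D>2\omega n]\le e^{-\omega^2n/2}$. Since $D\le n$ and $|Y|\le2n$, for large $n$ we have
$$\mathbb E[De^{-\lambda Y}]\le2\omega nM+ne^{-\omega^2n/4}\le2\omega n(M+1).$$
So $(M+1)'\le8\omega n\lambda(M+1)$, and $M(\lambda)\le2e^{4\omega n\lambda^2}$. Apply Markov's inequality with $\lambda=s/(8\omega n)$. ∎

### 3.3 Proof of Theorem 1

*Upper bound.* Fix a small $\omega$ and a triangular instance, and take $\eta$ from Lemma 8. If $\mathbb ER>\eta n$, then (2) and McDiarmid's inequality bound the probability by $e^{-\Omega(\eta^2n)}$, which is negligible in both regimes. Otherwise put $s=\omega^{1/4}(1+|x|)\sqrt n$. For large $n$,
$$\Pr[K\le\mu n-x\sigma\sqrt n]\le\Pr[Z\le s-x\sigma\sqrt n]+2\exp\Bigl(-\frac{(1+|x|)^2}{16\sqrt\omega}\Bigr).$$
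For fixed $x$, the Berry–Esseen theorem bounds the first term by $\Phi(-x)+O_x(\omega^{1/4})+o(1)$. For $x\to\infty$ with $x=o(\sqrt n)$, Bernstein's inequality bounds it by $\exp(-(1-O(\omega^{1/4})-o(1))x^2/2)$. Let $n\to\infty$ and then $\omega\to0$.

*Lower bound.* We use the following description of the hard distribution of [KVV90], proved in Appendix A.

**Lemma 9.** *Let $\zeta_1,\zeta_2,\dots$ be independent with $\Pr[\zeta_i=m]=(m-1)/m!$ for $m\ge2$. On a randomly relabeled $U_n$, every online algorithm satisfies $\Pr[K\le n-l]\ge\Pr[\zeta_1+\dots+\zeta_l\le n]$. Equality holds for Ranking.*

Each $\zeta_i$ has mean $e$, variance $e(3-e)$, and all exponential moments. For $l=\lceil n/e+x\sigma\sqrt n\rceil$, the sum has mean $n+ex\sigma\sqrt n+O(1)$ and variance $(1+o(1))e^2\sigma^2n$. The central limit theorem and Cramér's moderate deviation theorem give the two lower bounds on $p_n^*(x)$. Since $p_n^*\le p_n$, the theorem follows. ∎

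## 4 The Worst Case of Ranking

### 4.1 Analysis Overview

By (2), we need instances with $\mathbb ER$ close to $0$. We take the view of Observation 4, in which $v_j$ appears at time $y_j$.

The online vertices will form blocks, arranged in $k$ lanes according to their index modulo $k$. Each offline vertex follows one lane and makes $k-1$ lane changes just before it reaches its partner. A cascade switches to a fresh random vertex in every block, so it changes lanes at the *average* rate, which is $k-1$ per unit of time. Less than one unit of time is available. The cascade therefore rarely reaches the right lane.

### 4.2 Defining the Instance

Fix an integer $k\ge2$ and a small $h>0$ such that $1/h$ is not an integer. Until Section 4.4, asymptotic notation refers to $n\to\infty$ with $k,h$ fixed. Let $q=e^{-h}$, $M=\lfloor1/h\rfloor$, and
$$\mathcal D=\{i(k+1):1\le i\le k-1\}\cup\{k^2-1+ik:i\ge1\}.$$
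Define weights
$$w_t=q^t\quad(t>k),\qquad w_t=(q^{-t}-1)\sum_{d\in\mathcal D}q^{t+d}\quad(1\le t\le k),$$
and let $N=n/\sum_tw_t$. Split $\{1,\dots,n\}$ into consecutive blocks $Q_1,Q_2,\dots$, with $|Q_t|=\lfloor Nw_t\rfloor$ for $t\ge2$. Only $O(\log n)$ blocks are nonempty, and $|Q_1|=Nw_1+O(\log n)$.

For $j\in Q_t$, join $v_j$ to

- every $u_i$ with $i\in Q_t$ and $i\le j$, and
- every $u_i$ with $i\in Q_{t-d}$, for each $d\in\mathcal D$ with $d<t$.

This instance lies in $\mathcal G_n$. We call $v_j$ an *owner* of $Q_t$ and a *visitor* of the blocks $Q_{t-d}$. In increasing order, these blocks form its *route*. The last $k-1$ steps of a route (all its steps, if it has fewer) increase the block index by $k+1$ and are called *long*. All earlier steps increase it by $k$.

Every neighborhood meets a block in a prefix, so the online vertices of a block are matched in order. A block is *full* once all of them are matched.

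Let $\mathcal E$ be the event that, for every interval $J$ of indices and every interval $I\subseteq[0,1]$, the number of $j\in J$ with $y_j\in I$ is within $n^{2/3}$ of $|I||J|$. By the Dvoretzky–Kiefer–Wolfowitz inequality and a union bound, $\Pr[\mathcal E]=1-e^{-\Omega(n^{1/3})}$.

**Lemma 10.** *On $\mathcal E$, the following holds in the full run and in every run with one offline vertex deleted. Each block $Q_t$ with $t\le M$ fills at time $th+o(1)$. Each block with $M<t\le M+k+1$ keeps $\Omega(n)$ unmatched online vertices, and later blocks receive no matches.*

*Proof.* Use induction on $t\le M+k+1$. Let $Nr(y)$ be the number of unmatched online vertices of $Q_t$ at time $y$. An offline vertex can use $Q_t$ once the earlier blocks on its route are full. For owners this happens at time $s+o(1)$, where $s=\max(0,t-k-1)h$, and no visitor can use $Q_t$ sooner. Let $f(y)$ be the limit, divided by $N$, of the number of visitors whose earlier blocks are full at time $y$.

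While $Q_t$ is not full, each such visitor that appears is matched in $Q_t$. An owner $v_j$ that appears is matched exactly when $u_j$ is still unmatched, and such owners form an interval of $Nr(y)$ indices. So on $\mathcal E$, a time step of length $n^{-1/6}$ after $s$, away from the jumps of $f$, brings $N(r+f+o(1))n^{-1/6}$ matches. Hence $r$ converges uniformly to the solution of
$$r'=-r-f,\qquad r(s)=w_t,$$
stopped at zero. This solution vanishes at the time $y$ for which $w_t=\int_s^ye^{z-s}f(z)\,dz$.

For $t\le k$ we have $s=0$ and $f=\sum_{d\in\mathcal D}q^{t+d}$, so this time is $th$. For $t>k$, visitors of total weight $q^tA$ come by a long step and start at time $s$. Visitors of total weight $q^tC$ come by a short step and start at time $s+h$. Here
$$A=\sum_{i=1}^{k-2}q^{i(k+1)},\qquad C=\frac{q^{k^2-1}}{1-q^k}.$$
The time is again $th$, because
$$A(q^{-k-1}-1)+C(q^{-k-1}-q^{-1})=\bigl(1-q^{(k-2)(k+1)}\bigr)+q^{(k-2)(k+1)}=1 .$$
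The solution reaches zero with negative slope, so the filling time converges to $th$ if $th<1$. If $th>1$, the solution is still positive at time $1$. Finally, every route to a block beyond $M+k+1$ passes through a block with index in $(M,M+k+1]$. ∎

### 4.3 Following the Cascades

Let
$$p=\sum_{i=1}^{k-1}q^{i(k+1)}\Big/\sum_{d\in\mathcal D}q^d .$$
This is the limiting fraction of a block's visitors whose next step is long. Consider a walk from $0$ with independent steps, equal to $k+1$ with probability $p$ and to $k$ otherwise. Let $\pi(d)$ be the probability that it visits $d$.

**Lemma 11.** $\displaystyle\limsup_{n\to\infty}\mathbb ER\le(k+3)^2h^2\sum_{d\in\mathcal D\cup\{0\}}(M+k+1-d)_+\,\pi(d)$.

*Proof.* The complement of $\mathcal E$ contributes $o(1)$ to every sum below.

Let $j\in Q_t$. On $\mathcal E$, nothing is matched in $Q_t$ until all the blocks $Q_{t-d}$, $d\in\mathcal D$, are full, even if $v_j$ is deleted. Hence $\theta_j=T_j^{-j}$. By (2) and Lemma 5,
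$$R\le\sum_{t\le M+k+1}\ \sum_{j\in Q_t}\kappa_j\,\mathbf 1\{\text{the cascade of }v_j\text{ contains }j\}.\tag{3}$$

*Where a cascade goes.* If $i$ is not last in its block, then $u_{i+1}$ has the same neighbors as $u_i$ except $v_i$. So $T_i+\kappa_i\le T_{i+1}$. The runner-up of $u_i$ is either matched to $u_{i+1}$, or it is $v_i$ and stays unmatched. A cascade can therefore leave a block $Q_b$ only through the runner-up of its last vertex, and only if $b\le M$.

Unless it is an owner of $Q_b$, which ends the cascade, that runner-up is the first visitor of $Q_b$ to appear after $Q_b$ fills. On $\mathcal E$ this visitor appears at time $bh+o(1)$. So it is matched in the next block of its route or not at all. Call that next block the *pointer* of $b$, and let $A_{bt}$ be the event that the pointers lead from $b$ to $t$ (certain if $b=t$). A cascade can pass from $Q_b$ to $Q_t$ only if $A_{bt}$ holds.

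Condition on everything that has appeared up to the moment $Q_b$ fills. The next visitor is uniform among those that have not yet appeared. With probability $1-o(1)$, the earlier pointers are already determined and a fraction $p+o(1)$ of these visitors have a long next step. The $M$ pointers are thus asymptotically independent, and
$$\Pr[A_{bt}]\le\pi(t-b)+o(1).$$

*Summing the gaps.* Let $I_t=[(t-k-2)h,(t+1)h]$, an interval of length $L=(k+3)h$. On $\mathcal E$, the nonempty intervals $[T_j,T_j+\kappa_j)$ with $j\in Q_t$ are disjoint and lie in $I_t$, so $\sum_{j\in Q_t}\kappa_j\le L$. The last $n^{3/4}$ indices of $Q_t$ contribute only $o(1)$ to this sum. Indeed, they are unmatched if $t>M$, and otherwise their intervals lie within $o(1)$ of $th$.

Now let $j$ be any other index in $Q_t$. The cascade of $v_j$ starts in a block $Q_b$ with $t-b\in\mathcal D\cup\{0\}$, and then $y_j\in I_b$. So the indicator in (3) is at most $\sum_b\mathbf 1_{A_{bt}}\mathbf 1\{y_j\in I_b\}$.

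The owners $v_{j'}$ of $Q_t$ with $j'\ge j$ have the same route and the same neighbors among $u_1,\dots,u_j$. Permuting their ranks changes neither $\kappa_j$ nor $A_{bt}$. Inside the expectation, we may therefore replace $\mathbf 1\{y_j\in I_b\}$ by the fraction of these owners with rank in $I_b$. On $\mathcal E$, that fraction is at most $L+o(1)$. Hence the pair $(b,t)$ contributes at most $L^2\pi(t-b)+o(1)$ to $\mathbb ER$. Sum over the finitely many pairs. ∎

### 4.4 Proof of Theorem 2

Fix $k$ and let $h\to0$, so that $p=(1+o(1))k(k-1)h$. The terms with $d<k^2-1$ in Lemma 11 contribute $O_k(h)$. All other $d\in\mathcal D$ are congruent to $-1$ modulo $k$. Counting the number $a$ of long steps gives
$$\pi(d)=\sum_{a\equiv-1\ (\mathrm{mod}\ k)}\Pr\bigl[\mathrm{Bin}((d-a)/k,\,p)=a\bigr].$$
For $dh\le2$, the terms are at most $O_k(1)^a/a!$. So if $dh\to x\le1$, then $\pi(d)$ tends to the probability that a Poisson variable of mean $(k-1)x$ is congruent to $-1$ modulo $k$. The values $dh$ are spaced $kh$ apart, so the bound of Lemma 11 tends to
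$$\frac{(k+3)^2}{k}\int_0^1(1-x)\Pr\bigl[\mathrm{Poi}((k-1)x)\equiv-1\ (\mathrm{mod}\ k)\bigr]\,dx .$$

Let $\Xi$ be a sum of $k$ independent unit exponentials. The Poisson value $k-1$ contributes
$$\frac{\mathbb E(k-1-\Xi)_+}{(k-1)^2}\le\frac{\sqrt k}{(k-1)^2}$$
to the integral. The values $2k-1$ and larger contribute at most $(e/4)^{k-1}$, by the Chernoff bound. Hence
$$\limsup_{n\to\infty}\ \min_{G\in\mathcal G_n}\mathbb ER=O(k^{-1/2}).$$
Since $k$ is arbitrary and $R\ge0$, the theorem follows from (2). ∎

## 5 An Algorithm That Beats Ranking

### 5.1 The Algorithm

Fix a sufficiently small constant $\varepsilon\le1/12$. In this section, implicit constants do not depend on $\varepsilon$, and $\|\cdot\|$ is the Euclidean norm. Every offline vertex $v$ has a *level* $\ell_v$, initially $0$.

**First phase.** When $u_t$ arrives:

1. Find $\lambda_t$ with $\sum_{v\sim u_t}(\lambda_t-\ell_v)_+=1$. Put $a_{tv}=(\lambda_t-\ell_v)_+$ for all neighbors $v$, free or not, and $a_{tv}=0$ for other vertices.
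2. If $\sum_{s\le t}\|a_s\|^2>\varepsilon$, begin the second phase with $u_t$.
3. Otherwise put $b_{tv}=a_{tv}/(1-\ell_v)$ and $B_t=\sum_{v\text{ free}}b_{tv}$. Match $u_t$ to the free vertex $v$ with probability $p_{tv}=b_{tv}/\max(B_t,\frac12)$. With the remaining probability, leave $u_t$ unmatched. Raise every $\ell_v$ by $a_{tv}$.

**Second phase.** Give each free vertex $v$ an independent rank, uniform on $[\ell_v,1]$, and run Ranking.

The levels and the length $m$ of the first phase are deterministic. Let $\Gamma=\sum_{t\le m}\|a_t\|^2\le\varepsilon$. Step $t$ raises the maximum level by at most the smallest positive $a_{tv}$, which is at most $\|a_t\|^2$. So all levels stay at most $\varepsilon$. It follows that $m<n$, $b_{tv}\le2a_{tv}$, $B_t\le2$, and $\sum_tb_{tv}\le2\varepsilon$.

Let $F_t$ and $\ell_v(t)$ be the free set and the levels after step $t$. We omit $t$ when $t=m$, and write $j$ for $v_j$ in subscripts. Define
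$$X_v(t)=\frac{\mathbf 1\{v\in F_t\}}{1-\ell_v(t)},\qquad\xi_t=\frac1{\max(B_t,\frac12)}-1,\qquad c_{tv}=\frac{b_{tv}}{1-b_{tv}}\le4a_{tv}.$$
Then $|\xi_t|\le1$, and
$$1-\ell_v(t)=\prod_{s\le t}(1-b_{sv}),\qquad1-p_{tv}=(1-b_{tv})(1-c_{tv}\xi_t).\tag{4}$$

### 5.2 The First Phase

For a function $f$ of a set and $w\in A$, write $\nabla_wf(A)=f(A)-f(A-w)$.

**Lemma 12.** *For every $f$ and $t\le m$, $\operatorname{Var}f(F_t)\le12\varepsilon\,\mathbb E\sum_{w\in F_t}(\nabla_wf(F_t))^2$.*

*Proof.* We prove by induction on $t$ the stronger bound in which the term for $w$ has weight $6\sum_{s\le t}b_{sw}$. The case $t=0$ is trivial. Fix $t$, write $b_w=b_{tw}$, and let $\nu_w\le1$ be the weights for $t-1$.

Let $p_i(A)$ be the probability that step $t$ takes $i$ from the free set $A$. The choice $i=0$ stands for no match, with $A-0=A$ and $\nabla_0=0$. Put $\bar f(A)=\sum_ip_i(A)f(A-i)$.

For $i\ne i'$ we have $f(A-i)-f(A-i')=\nabla_{i'}f(A-i)-\nabla_if(A-i')$. Since $p_w\le2b_w$,
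$$\operatorname{Var}\bigl(f(F_t)\mid F_{t-1}=A\bigr)\le\sum_ip_i(A)\sum_{w\in A-i}4b_w(\nabla_wf(A-i))^2.\tag{5}$$

For $w\in A$ and $i\ne w$, let $q_i=p_i(A-w)-p_i(A)$. These numbers are nonnegative and sum to $p_w(A)$. Also $q_i\le2b_ip_w(A)$ for $i\ne0$. We have
$$\nabla_w\bar f(A)=\sum_{i\ne w}p_i(A)\nabla_wf(A-i)+\sum_{i\ne w}q_i\nabla_if(A-w).$$
This is a convex combination. Apply Jensen's inequality, multiply by $\nu_w$, and sum over $w$. After exchanging the names $i$ and $w$ in the second sum, we get
$$\sum_{w\in A}\nu_w(\nabla_w\bar f(A))^2\le\sum_ip_i(A)\sum_{w\in A-i}(\nu_w+2b_w)(\nabla_wf(A-i))^2.\tag{6}$$
The law of total variance, the induction hypothesis for $\bar f$, (5) and (6) complete the step. ∎

Let $\beta_t=|\mathbb EB_t-1|+\varepsilon\|a_t\|^2$.

**Lemma 13.**

(a) *$\mathbb E\xi_t^2$ and $\Pr[B_t<\frac12]$ are $O(\beta_t)$.*

(b) *Suppose $|f|=O(1)$ and $\sum_{w\in A}(\nabla_wf(A))^2=O(\|a_t\|^2)$ for all $A$. Then $|\mathbb E[\xi_tf(F_s)]|=O(\beta_t)$ for every $s\le m$.*

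(c) *$\sum_t\beta_t=O(\varepsilon\Gamma)$.*

*Proof.* Lemma 12 gives $\operatorname{Var}B_t=O(\varepsilon\|a_t\|^2)$, so $\mathbb E(B_t-1)^2=O(\beta_t)$. The variable $\xi_t$ is a $4$-Lipschitz function of $B_t$ and equals $1-B_t+O((B_t-1)^2)$. This gives (a), together with $|\mathbb E\xi_t|=O(\beta_t)$ and $\operatorname{Var}\xi_t=O(\varepsilon\|a_t\|^2)$. In (b), Lemma 12 gives $\operatorname{Var}f(F_s)=O(\varepsilon\|a_t\|^2)$, and Cauchy–Schwarz bounds the covariance.

For (c), equation (4) gives $\mathbb EX_v(t)=1-\sum_{s\le t}c_{sv}\mathbb E[\xi_sX_v(s-1)]$. We also have $B_t=\sum_va_{tv}X_v(t-1)$, $\sum_va_{tv}=1$ and $\sum_ta_{tv}\le\varepsilon$. Therefore
$$\sum_t|\mathbb EB_t-1|\le\varepsilon\sum_s\sum_vc_{sv}\bigl|\mathbb E[\xi_sX_v(s-1)]\bigr|=O(\varepsilon)\sum_s\beta_s .$$
The last step applies (b) to $\sum_v\pm c_{sv}X_v(s-1)$ with suitable fixed signs. Thus $\sum_t\beta_t\le O(\varepsilon)\sum_t\beta_t+\varepsilon\Gamma$, and (c) follows for small $\varepsilon$. ∎

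Let $W_v=\mathbf 1\{v\in F\}/\prod_{t\le m}(1-p_{tv})$. By (4), $W_v=X_v\prod_t(1-c_{tv}\xi_t)^{-1}$. Since $\sum_tc_{tv}=O(\varepsilon)$, expanding the product and applying Cauchy–Schwarz gives
$$W_v-X_v=X_v\sum_tc_{tv}\xi_t+O\Bigl(\sum_tc_{tv}\xi_t^2\Bigr),\qquad|W_v-X_v|\le\tfrac12.\tag{7}$$

**Lemma 14.** *If $f(A)$ is nonincreasing in $A$ and does not depend on whether $v\in A$, then $\mathbb E[W_vf(F)]\ge\mathbb Ef(F)$.*

*Proof.* Weighting by $W_v$ turns $(F_t)$ into a Markov chain $(F_t^\circ)$ that never takes $v$. It takes any other free $w$ with probability $b_{tw}/(\max(B_t^\circ,\frac12)-b_{tv})$, where $B^\circ_t$ is computed from $F^\circ_{t-1}$.

Suppose $F^\circ_{t-1}-v\subseteq F_{t-1}$. Then this denominator is at most $\max(B_t,\frac12)$. We can therefore couple the steps so that whenever the real chain takes some $w\in F_{t-1}^\circ-v$, the weighted chain takes it too. The inclusion persists, so $f(F^\circ)\ge f(F)$. ∎

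### 5.3 The Second Phase

For $j>m$, let $\psi_j(A)$ be the expectation of $g(T_j)$ when the second phase starts with free set $A$. By Lemma 5, $\psi_j$ is nonincreasing.

**Lemma 15.** *For every $A$, the matrix $(|\nabla_w\psi_j(A)|)_{w\in A,\,j>m}$ has all row and column sums at most $1$. Hence its operator norm is at most $1$.*

*Proof.* The sum over $j$ is at most $1$ by the disjointness in Lemma 5(a).

For the sum over $w$, multiply all ranks by $1+\alpha$ and delete the vertices whose rank now exceeds $1$. By Observation 4, $T_j$ becomes $\min(1,(1+\alpha)T_j)$, so $\mathbb Eg(T_j)$ grows by at most $\alpha$.

The surviving ranks have the same law as in a second experiment. First delete each vertex independently with probability $\alpha/(1+\alpha)$. Then delete every $v$ with rank below $(1+\alpha)\ell_v$. Deletions can only increase $T_j$, so the first deletion alone raises $\mathbb Eg(T_j)$ by at most $\alpha$. The derivative of this increase at $\alpha=0$ is $\sum_w|\nabla_w\psi_j(A)|$, which is therefore at most $1$.

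The norm bound is Schur's test. ∎

### 5.4 Proof of Theorem 3

*Matches in the first phase.* Since $g=g'\ge1/e$ on $[0,1]$,
$$a_{tv}\,g(\lambda_t)\ge g(\ell_v(t))-g(\ell_v(t-1))+a_{tv}^2/(2e).$$
For $t\le m$, the final level of $v_t$ satisfies $\ell_t\ge\lambda_t$. Write $m=\sum_t(1-g(\lambda_t))+\sum_{t,v}a_{tv}g(\lambda_t)$. An arrival stays unmatched only if $B_t<\frac12$. By Lemma 13, the number $K_1$ of matches in this phase satisfies
$$\mathbb EK_1\ge\sum_{j\le m}(1-g(\ell_j))+\sum_{j\le n}(g(\ell_j)-g(0))+\frac\Gamma{2e}-O(\varepsilon\Gamma).\tag{8}$$

*Matches in the second phase.* Split each matched edge as in Section 2. For $j>m$, a vertex $v_j\in F$ is matched whenever $y_j<T_j^{-j}$. Let
$$f_j(A)=\psi_j(A-v_j)-g(\ell_j),\qquad r_j=\mathbb E\bigl[\mathbf 1\{v_j\in F\}\,(g(\ell_j)-g(T_j^{-j}))_+\bigr].$$
The expected share of $v_j$ is at least
$$\mathbb E\bigl[X_j\,(g(T_j^{-j})-g(\ell_j))_+\bigr]\ge\mathbb E[X_jf_j(F)]+r_j,$$
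and the expected share of $u_j$ is $1-\mathbb E\psi_j(F)$.

Put $J_j=\psi_j(F-v_j)-\psi_j(F)\ge0$, so that $f_j(F)=\psi_j(F)-g(\ell_j)+J_j$. Lemma 14 and the second part of (7) give
$$\mathbb E[X_jf_j(F)]\ge\mathbb E\psi_j(F)-g(\ell_j)+\tfrac12\mathbb EJ_j-\mathbb E\bigl[(W_j-X_j)(\psi_j(F)-g(\ell_j))\bigr].$$
By the first part of (7), the last expectations sum over $j>m$ to $\sum_t\mathbb E[\xi_tY_t(F)]+O(\sum_t\mathbb E\xi_t^2)$, where
$$Y_t(A)=\sum_{j>m,\ v_j\in A}\frac{c_{tj}}{1-\ell_j}\bigl(\psi_j(A)-g(\ell_j)\bigr).$$
We have $|Y_t|=O(1)$ and $|\nabla_wY_t(A)|=O\bigl(a_{tw}+\sum_ja_{tj}|\nabla_w\psi_j(A)|\bigr)$. By Lemma 15, $Y_t$ satisfies the hypothesis of Lemma 13(b). The whole error is therefore $O(\varepsilon\Gamma)$.

Add these shares to (8). With $s_j=\frac12\mathbb EJ_j+r_j\ge0$, and for small $\varepsilon$,
$$\mathbb EK\ge\mu n+\frac\Gamma{2e}-O(\varepsilon\Gamma)+\sum_{j>m}s_j\ge\mu n+\frac\Gamma{4e}+s_{m+1}.\tag{9}$$

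*The gain is a constant.* If $\Gamma\ge\varepsilon/2$ we are done. Otherwise let $j=m+1$ and $\tau=T_j^{-j}$. Since $u_j$ is the first arrival of the second phase, $\tau$ is the smallest rank among its free neighbors other than $v_j$. If $v_j\in F$, then $T_j=\min(\tau,y_j)$. Integrating over $y_j$ handles the case $\tau>\ell_j$, and $r_j$ handles the case $\tau<\ell_j$, so
$$s_j\ge\frac1{4e}\,\mathbb E\bigl[\mathbf 1\{v_j\in F\}(\tau-\ell_j)^2\bigr].$$

Let $\ell_*$ be the lowest level of a neighbor of $u_j$. The stopping rule gives $\lambda_j-\ell_*=\max_va_{jv}\ge\|a_j\|^2>\varepsilon/2$. Each vertex is matched in the first phase with probability at most $4\varepsilon$, so any two given vertices both lie in $F$ with probability at least $1/3$. There are two cases.

- Suppose $\ell_j\ge\ell_*+\varepsilon/4$. With probability at least $\varepsilon/24$, both $v_j$ and a neighbor of level $\ell_*$ lie in $F$, and the latter has rank below $\ell_*+\varepsilon/8$. Then $\tau\le\ell_j-\varepsilon/8$.
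- Suppose $\ell_j<\ell_*+\varepsilon/4$. By convexity, $\sum_{v\sim u_j}(\ell_*+3\varepsilon/8-\ell_v)_+\le3/4$. Given $F$, the probability that some neighbor has rank below $\ell_*+3\varepsilon/8$ is thus at most $\frac{3/4}{1-\varepsilon}\le\frac78$. So with probability at least $1/24$, we have $v_j\in F$ and $\tau\ge\ell_j+\varepsilon/8$.

In both cases $s_{m+1}=\Omega(\varepsilon^3)$, and (9) proves the theorem. ∎

## 6 Conclusion

For online bipartite matching, one algorithm is asymptotically optimal under all tail constraints whose risk is not exponentially small, and that algorithm is Ranking. Yet its worst case is not the upper triangular graph, and its worst-case expectation can be strictly improved.

Two questions remain. First, the optimal worst-case expectation lies between $\mu n+c_0$ and $\mu n+1-2/e+o(1)$. The formal statement of [Fei19, Conjecture 5] says that it equals the value of Ranking on $U_n$. Our results leave this possible, but only through a different algorithm. Second, the optimal exponent for linear shortfalls is unknown. Appendix B shows that $U_n$ does not always give the worst exponent for Ranking in that range.

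## Appendix A: Proof of Lemma 9

Any algorithm can be made greedy: follow its choice when that vertex is free, and otherwise take any free neighbor. The set of matched offline vertices can only grow. It thus suffices to prove equality for greedy algorithms.

When $m$ arrivals remain, the current one has $m$ neighbors, of which some number $b$ are matched. If $b=m$, all $m$ arrivals fail. Otherwise one more neighbor is matched, and then a uniformly random one of the $m$ neighbors disappears. Let $W(m,b)$ be the expectation of $z^{\text{number of failures}}$ from this state. Then $W(m,m)=z^m$, and for $b<m$,
$$W(m,b)=\frac{b+1}mW(m-1,b)+\frac{m-b-1}mW(m-1,b+1).$$
For $H_b(s)=\sum_{a\ge0}\binom{a+b}bW(a+b,b)s^a$, this recurrence reads
$$H_b'=(b+1)(H_b+sH_{b+1}),\qquad H_b(0)=z^b.$$
Its unique power series solution is $H_b=z^bH^{b+1}$, where $H'=H+zsH^2$ and $H(0)=1$. Hence
$$\sum_n\mathbb E[z^{n-K}]\,s^n=H(s)=\frac1{(1-z)e^{-s}+z(1-s)}.$$

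Now let $L_n=\max\{l:\zeta_1+\dots+\zeta_l\le n\}$ and $\chi(s)=\mathbb Es^{\zeta_1}=1-(1-s)e^s$. Then
$$\sum_n\mathbb E[z^{L_n}]\,s^n=\frac{1-\chi(s)}{(1-s)(1-z\chi(s))}=H(s).$$
So $n-K$ and $L_n$ have the same law. ∎

## Appendix B: The Upper Triangular Graph Is Not Worst in the Far Tail

By Lemma 9, Ranking on $U_n$ has $\Pr[K=n/2]=2^{-n/2}$ for even $n$. The following instance with $n=10$ has a larger probability.

Take two pools $\{a_0,a_1,a_2\}$ and $\{b_0,b_1,b_2\}$ of offline vertices. The first two arrivals are adjacent to the first pool and the next two to the second. Each of these four also has a private neighbor. The fifth arrival has neighbors $\{a_0,b_1,b_2\}$ and the sixth has neighbors $\{b_0,a_1,a_2\}$. The last four arrivals have the single neighbors $a_1,a_2,b_1,b_2$, respectively.

With probability $(2/5)^2$, no private vertex is taken. Each pool then has one free vertex, uniformly distributed and independent of its rank. With probability $4/9$, these two vertices are both adjacent to the fifth arrival or both adjacent to the sixth. With probability $1/2$, that arrival takes the one with nonzero index, and then no further match is possible. So
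$$\Pr[K=5]\ge\frac8{225}>\frac1{32}.$$
For $n$ divisible by $10$, disjoint copies give $\Pr[K=n/2]\ge(256/225)^{n/10}\,2^{-n/2}$.
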